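\documentclass[pre,aps,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\rv}{\rho_\text{v}}
\newcommand{\rl}{\rho_\text{l}}
\newcommand{\Rs}{R_\text{s}}
\newcommand{\Rem}{R_\text{e}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Sharp layering transitions and a nonconvergent Tolman length\\ in density functional theory for the lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Droplet states in periodic boxes are studied analytically for the mean-field functional and the fundamental measure (``Highlander'') functional of the lattice gas. For the latter, numerical work by Maeritz and Oettel found only washed-out layering, and the droplets were analyzed with a smooth expansion in the inverse radius. We prove that large droplets behave differently. At all subcritical temperatures outside a discrete set, cylinders and droplets in two and three dimensions have macroscopic facets. They gain layers only through sharp transitions, whose number diverges with the box size. For three-dimensional droplets the coexisting states are separated by a barrier at least proportional to the radius. For cylinders and two-dimensional droplets we further prove that the radius-dependent Tolman length has no limit, despite particle--hole symmetry. It therefore has no large-radius expansion, with or without logarithms. This last result requires the planar interface to be unique up to lattice translations, which we establish at low temperatures. The convergence of the Tolman length for three-dimensional droplets remains open.
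\end{abstract}

\maketitle

\section{Introduction}

Nucleation rates depend exponentially on the surface free energy of a droplet, and hence on how the surface tension varies with its radius. This variation can be studied in equilibrium, because a periodic box with a fixed number of particles holds a stable droplet, cylinder or slab \cite{Schrader,Troester12,Troester18}. The data are then compared with expansions in $1/\Rs$, where $\Rs$ is the radius of the surface of tension. These expansions presuppose that the Tolman length $\delta=\Rem-\Rs$, with $\Rem$ the equimolar radius, tends to a limit $\delta_\infty$ \cite{Tolman}. For a fluid with liquid--vapor symmetry one expects $\delta_\infty=0$ \cite{Fisher}.

Maeritz and Oettel \cite{MO} carried out this program numerically in density functional theory (DFT) for the lattice gas. They used the mean-field functional and their more accurate Highlander functional \cite{MOfun}, which builds on Ref.~\cite{Cuesta}. They observed undulations in the chemical potential of cylinders and in $\Rs$ for droplets, and attributed them to layering. They gave evidence for sharp layering transitions with the mean-field functional in two dimensions (2D). With the Highlander functional the transitions appeared washed out in 3D and absent in 2D. They also fitted $\delta(\Rs)$ to a form that decays as $\ln\Rs/\Rs$.

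Several related facts are known. A lattice can pin a planar interface \cite{Cahn,Pandit}, and the theory of such minimizers goes back to Aubry and Le Daeron \cite{Aubry}. In periodic media, gaps between planar minimizers produce facets in the limiting Wulff shape \cite{Senn,CGN}. Pinning also gives snaking branches of localized states in bistable lattice equations \cite{Taylor}. For solid-on-solid models at low temperature, flat facets and a sequence of first-order monolayer transitions have been proved \cite{BSS,Ioffe}. These works do not treat the canonical minimizers of the lattice gas functionals. Moreover, the Tolman length cannot be obtained from a limit shape, since it depends on the chemical potential at order $1/\Rs^2$.

Here we settle the layering question for large droplets and both functionals, at all subcritical temperatures outside a discrete set. We then show that layering prevents the Tolman length of cylinders and 2D droplets from converging, provided the planar interface is unique. No numerical input is used.

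Section~\ref{sec:theory} puts the functionals into a common form and defines the quantities of interest. Section~\ref{sec:results} gives the results for planar interfaces, for droplets and for the Tolman length. Section~\ref{sec:summary} concludes, and the appendices contain the auxiliary proofs.

\section{Theory}
\label{sec:theory}

\subsection{Density functional theory for the lattice gas}

We consider the square or simple cubic lattice ($D=2,3$) with nearest-neighbor attraction $\eps$, and set $k_\text{B}T=1$. The chemical potential $\mu$ is measured from coexistence. We write
\begin{equation}
\zeta=e^{\eps}-1,\qquad \tau=e^{-\eps/2},\qquad f_0(s)=s\ln s+(1-s)\ln(1-s).
\end{equation}
For a density profile $u_x$, both functionals equal $\sum_x f_0(u_x)+\sum_{\langle xy\rangle}b(u_x,u_y)$ up to a constant (App.~\ref{app:fun}). Here
\begin{equation}
b(s,t)=\frac{\eps}{2}(s+t)-\int_0^s\!\!\int_0^t J,\qquad
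J(s,t)=\begin{cases}\eps&\text{(mean field)},\\
\zeta\,[1+2\zeta(s+t-2st)+\zeta^2(s-t)^2]^{-1/2}&\text{(Highlander)}.\end{cases}
\label{eq:J}
\end{equation}
Let $e_0=\min_s[f_0(s)+Db(s,s)]$. Subtracting $e_0$ per site gives
\begin{equation}
F[u]=\sum_xW(u_x)+\sum_{\langle xy\rangle}B(u_x,u_y),\qquad
W(s)=f_0(s)+Db(s,s)-e_0,\qquad B(s,t)=\frac12\int_s^t\!\!\int_s^tJ .
\label{eq:F}
\end{equation}
Below $T_\text{c}$, $W\ge0$ is a symmetric double well with two nondegenerate zeros $\rv<\rl$, and we put $\Delta\rho=\rl-\rv$. The letters $c,C$ denote positive constants that may depend on the temperature but not on the size of the system.

Since $J$ is analytic and positive on $[0,1]^2$, we have $c(s-t)^2\le B(s,t)\le C(s-t)^2$. Positivity of $J$ also gives the standard inequality for the pointwise minimum and maximum of two profiles,
\begin{equation}
F[u\wedge v]+F[u\vee v]\le F[u]+F[v].
\label{eq:sub}
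\end{equation}

\subsection{Equilibrium states in a finite box}

The box is periodic with side $L$, and $d$ is the number of directions in which the profile varies. Droplets have $d=D$. Cylinders are the profiles with $D=3$ that are uniform along one axis. Per unit length they are described by Eq.~\eqref{eq:F} with $d=2$.

An \emph{equilibrium profile} is a global minimizer of $F$ in the given class at fixed $N=\sum_xu_x$, and $F_L(N)$ is the minimum. Because $f_0'$ diverges at $0$ and $1$ while $|\partial_sb|\le\eps/2$, such a profile solves $\partial F/\partial u_x=\mu$. For average densities between $\rv$ and $\rl$, its values lie in a fixed compact part of $(0,1)$. We measure the amount of liquid by a length $R$ and restrict ourselves to the droplet range \cite{Biskup},
\begin{equation}
N=\rv L^d+\Delta\rho\,R^d,\qquad A\,L^{d/(d+1)}\le R\le L/A,
\label{eq:range}
\end{equation}
where $A$ is a sufficiently large constant.

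A \emph{slice} is a lattice plane (for $d=2$, a line) perpendicular to an axis. A profile is \emph{sorted} if it is nonincreasing along each axis in the order $0,1,-1,2,-2,\dots$. Any profile becomes sorted when its lines are rearranged in this order, one axis after the other.

Sorting does not increase $F$. To see this, note that the bond energy is the integral over $a<a'$ of $J(a,a')$ times the number of bonds joining $\{u<a\}$ to $\{u>a'\}$. Sorting minimizes this number within each line and between adjacent lines. Sorting is also continuous and does not increase $\sum_x|u_x-v_x|$. It maps every translate or mirror image of a sorted profile back to that profile.

\subsection{Phenomenological theory for the surface tension}

For small $\mu$, let $\rv(\mu)$ and $\rl(\mu)$ be the local minima of $W(s)-\mu s$, with values $\omega_\text{v}(\mu)$ and $\omega_\text{l}(\mu)$. The Laplace pressure is $\Delta p=\omega_\text{v}-\omega_\text{l}$. We use the definitions of Ref.~\cite{MO}, adapted to $d=2$. The equimolar radius and the excess grand potential are
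\begin{equation}
V=\pi\Rem^2=\frac{N-\rv(\mu)L^2}{\rl(\mu)-\rv(\mu)},\qquad
\Delta\Omega=F-\mu N-\omega_\text{v}(\mu)L^2 .
\label{eq:Re}
\end{equation}
The relations $2\pi\Rs\gamma=\Delta\Omega+\pi\Rs^2\Delta p$ and $\Delta p=\gamma/\Rs$ then give
\begin{equation}
\Delta\Omega=\pi\Rs^2\,\Delta p,\qquad \delta=\Rem-\Rs .
\label{eq:Rs}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Planar interfaces}

A planar profile $\phi_n$ normal to an axis has the energy per site
\begin{equation}
E[\phi]=\sum_n\,[W(\phi_n)+B(\phi_n,\phi_{n+1})].
\end{equation}
Let $\sigma$ be its minimum over profiles that run from $\rl$ to $\rv$. For $\rv<s<\rl$, let $\sigma(s)$ be the minimum under the constraint $\phi_0=s$. We call the interface \emph{pinned} if $\sigma(s)>\sigma$ for some $s$. We call it \emph{unique} if all minimizers are lattice translates of one another. A unique interface is pinned, because it takes only countably many values.

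\medskip\noindent\textbf{Result 1.} \emph{For both functionals and $D=2,3$, the interface is unique at all sufficiently low temperatures. It is pinned at all $T<T_\text{c}$, except possibly for a set of temperatures that can accumulate only at $T_\text{c}$.}\medskip

The proof is given in App.~\ref{app:planar}. For the mean-field functional there is also an explicit criterion. A minimizer with $\phi_0=1/2$ requires $\partial^2E/\partial\phi_0^2=4-2(D-1)\eps\ge0$, so the interface is pinned for $\eps>2/(D-1)$. This covers the value $\eps=1.15$ used in Ref.~\cite{MO} for $D=3$.

From now on the interface is assumed to be pinned. Since $\sigma(s)$ is continuous, we can fix a \emph{window} $[\rho_-,\rho_+]\subset(\rv,\rl)$ of positive length on which $\sigma(s)\ge\sigma+c$.

\subsection{Droplet solutions and layering transitions}

We call a slice \emph{empty} if all its densities are below $\rho_-$. We call it \emph{filled} if more than $\kappa R^{d-1}$ of them exceed $\rho_+$, where $\kappa$ is a small constant fixed below.

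\medskip\noindent\textbf{Result 2.} \emph{Let the interface be pinned and let $R$ lie in the range \eqref{eq:range}.}

\emph{(a) In a sorted equilibrium profile, every slice is empty or filled. The number $k_i$ of filled slices along axis $i$ lies between $cR$ and $CR$.}

\emph{(b) There is a constant $q$ such that every interval $[R,qR]$ in the range contains a particle number at which two sorted equilibrium profiles with different total width $\sum_ik_i$ coexist. Equilibrium profiles cannot be chosen continuously across such an interval. There are at least $c\ln L$ such transitions.}

\emph{(c) The coexisting profiles satisfy $\sum_x|u_x-u_x'|\ge cR^{d-1}$, however they are translated, rotated or reflected. Along every continuous path between them at fixed $N$, the free energy exceeds $F_L(N)$ somewhere by at least $cR^{d-2}$.}\medskip

By (a), the outermost layer of the droplet is a macroscopic facet, and the next layer contains no liquid at all.

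All three statements follow from one inequality. Let $v$ be any sorted profile with $N$ particles and $F[v]\le F_L(N)+R^{d-2}$. For the slices along axis 1, let $a_j$ count the sites with $v>\rho_+$ and $m_j$ those with $v$ in the window. Let $I$ be the set of filled slices, which is an interval. We claim that
\begin{equation}
F[v]-F_L(N)\ge c\sum_{j\notin I}\left(m_j+a_j^{\alpha}\right),\qquad \alpha=\frac{d-2}{d-1},
\label{eq:key}
\end{equation}
with the convention $0^0=0$.

\emph{Auxiliary estimates.} Appendix~\ref{app:mu} shows that $|\mu|\le C/R$ for all equilibrium profiles, and that there is a constant $C_1$ with
\begin{equation}
F[v']\ge F_L(N)-hM,\qquad h=C_1/R,
\label{eq:cut}
\end{equation}
for every profile $v'$ with $N-M$ particles, $M\ge0$. It also shows that $k=|I|$ satisfies $c_0R\le k\le2R/\kappa$, with $c_0$ independent of $\kappa$ for small $\kappa$. For large $A$ this gives $k\le L/4$.

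A \emph{column} is a line parallel to axis 1. For a column profile $\phi$ with $\phi_j\le\rho_+$ outside $I$, define
\begin{equation}
\bar E_I[\phi]=\sum_j\,[W(\phi_j)-h\phi_j+B(\phi_j,\phi_{j+1})]-k\,\omega_\text{l}(h)-(L-k)\,\omega_\text{v}(h).
\label{eq:Ebar}
\end{equation}
We assign $\omega_\text{l}$ to the sites in $I$ and $\omega_\text{v}$ to the others, so that every site and bond term is nonnegative. Let $g(k)$ be the minimum of $\bar E_I$. Appendix~\ref{app:ring} shows that, if $C_1$ is large and $c_0R\le k\le L/2$,
\begin{equation}
g(k)\le3\sigma,\qquad g(k-1)\le g(k)+C/R,\qquad \bar E_I[\phi]\ge g(k)+c\,m[\phi].
\label{eq:ring}
\end{equation}
Here $m[\phi]$ is the number of sites outside $I$ with $\phi_j$ in the window.

\emph{Proof of Eq.~\eqref{eq:key}.} Let $\psi$ minimize $\bar E_I$, and regard it as a slab that fills the box transversally. Put $w=v\vee\psi$ and $F_h=F-hN$. Equations~\eqref{eq:cut} and \eqref{eq:sub} give
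\begin{equation}
F[v]-F_L(N)\ge F_h[v]-F_h[v\wedge\psi]\ge F_h[w]-F_h[\psi].
\end{equation}
The right side consists of column terms and of the transverse bond energy of $w$.

Suppose that a column $w_y$ has $n_y$ sites above $\rho_+$ outside $I$. As $v$ is sorted, these sites together with $I$ form an interval $I_y$. The column contributes
\begin{equation}
\bar E_{I_y}[w_y]-g(k)-n_y\Delta p(h)\ge c\,m[w_y]-Cn_y/R .
\end{equation}
For $|I_y|\le L/2$ this follows from Eq.~\eqref{eq:ring}. Otherwise $n_y\ge L/4$, and it follows from $g(k)\le3\sigma$ and $\bar E_{I_y}\ge c\,m[w_y]$.

In a slice $j\notin I$, the set $\{w>\rho_+\}$ has $a_j\le L^{d-1}/2$ sites. By the isoperimetric inequality on the discrete torus \cite{BL}, it has at least $ca_j^\alpha$ boundary bonds. Each such bond either ends in the window or has $B\ge c$. Every site at which $v$ is in the window is also one at which $w$ is. Summing over slices and columns, we obtain
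\begin{equation}
F_h[w]-F_h[\psi]\ge\sum_{j\notin I}\left(c\,m_j+c\,a_j^\alpha-Ca_j/R\right).
\end{equation}
For $j\notin I$ we have $a_j/R\le\kappa^{1/(d-1)}a_j^\alpha$. Choosing $\kappa$ small proves Eq.~\eqref{eq:key}.

\emph{Proof of Result 2.} For an equilibrium profile the left side of Eq.~\eqref{eq:key} vanishes. Thus $m_j=a_j=0$ outside $I$, which gives (a).

In particular, the largest density in a slice never lies in the window. The widths $k_i$ are therefore eventually constant along any convergent sequence of sorted equilibrium profiles, and the limit is again such a profile. If the total width were single-valued on an interval of $N$, it would be constant there. By (a) this is impossible on $[R,qR]$ when $q$ is large. A continuous choice of equilibrium profiles would remain continuous after sorting, so it is excluded as well. The range \eqref{eq:range} contains $c\ln L$ disjoint intervals $[R,qR]$, which proves (b).

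For (c), sort the two profiles, or the whole path. The total width is invariant under lattice symmetries, so some slice $j$ is empty at one end and filled at the other. This gives the bound on the distance. Now follow the path from the empty end to the infimum of the times at which slice $j$ is filled. At that moment $a_j\le\kappa R^{d-1}<a_j+m_j$. Either the free energy there exceeds $F_L(N)+R^{d-2}$, or Eq.~\eqref{eq:key} gives the barrier. \hfill$\square$

\subsection{Asymptotic behavior of $\delta(\Rs)$}

\noindent\textbf{Result 3.} \emph{Let $d=2$ (cylinders or 2D droplets), and let the interface be unique, as it is at low temperatures. Fix a sufficiently small $r>0$. Then for every number $\delta_\infty$,}
\begin{equation}
\liminf_{L\to\infty}\ \sup|\delta-\delta_\infty|>0,
\end{equation}
\emph{where the supremum runs over the equilibrium profiles with $rL/2\le R\le2qrL$.}\medskip

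The idea is as follows. If $\delta$ converged, $F_L$ would be smooth on the scale of one layer. This would confine the width of the droplet to an interval shorter than one lattice spacing, which is impossible at a layering transition.

Suppose then that $\sup|\delta-\delta_\infty|\to0$ along a sequence of $L$. Let $u$ be a sorted equilibrium profile with $rL\le R\le qrL$, and write $\Omega=F-\mu N$ with its chemical potential $\mu$. Constants may now depend on $r$.

\emph{Step 1: the free energy is smooth.} We use $|\mu|\le C/L$, $d\omega_\text{v}/d\mu=-\rv(\mu)$ and $d\Delta p/d\mu=\rl(\mu)-\rv(\mu)$. Equation~\eqref{eq:Re} gives $V=R^2+O(L)$ and $\Delta\Omega=F-V\Delta p+O(1)$. Since $\delta$ is bounded, Eq.~\eqref{eq:Rs} yields
\begin{equation}
F=2V\Delta p+O(1).
\label{eq:vir}
\end{equation}
As $F$ is of order $L$, the pressure $\Delta p$ is positive and of order $1/L$.

Compare $u$ with an equilibrium profile (primed) at $N+\Delta N$, where $\Delta N=O(L)$. Let $\eta$ be the largest deviation from $\mu$ of an equilibrium chemical potential between $N$ and $N+\Delta N$, end points included. Since $dF_L/dN$ equals the chemical potential almost everywhere (App.~\ref{app:mu}), we have $F'-F=\mu\Delta N+O(\eta L)$. Equation~\eqref{eq:Re} then gives
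\begin{equation}
\Delta\Omega'-\Delta\Omega=-V(\Delta p'-\Delta p)+O(\eta L),\qquad
V'-V=\frac{\Delta N}{\Delta\rho}+O(\eta L^2)+o(L).
\end{equation}
Because $\delta'-\delta=o(1)$, the second relation also holds for the change in $\pi\Rs^2$. Inserting both into Eq.~\eqref{eq:Rs}, we find
\begin{equation}
(V+\pi\Rs^2)(\Delta p'-\Delta p)=-\Delta p'\,\frac{\Delta N}{\Delta\rho}+O(\eta L)+o(1).
\end{equation}
Applied to the largest deviation, this gives $\eta=O(L^{-2})$. Hence
\begin{equation}
\mu'-\mu=-\frac{\mu\,\Delta N}{2V\Delta\rho}+o(L^{-2}).
\label{eq:dmu}
\end{equation}
By integration, every profile $v$ with $N+\Delta N$ particles satisfies
\begin{align}
\Omega[v]-\Omega[u]&\ge-\frac{\Delta p}{4V}\left(\frac{\Delta N}{\Delta\rho}\right)^2-o(1/L)&&\text{if }\Delta N=O(L),\label{eq:sharp}\\
\Omega[v]-\Omega[u]&\ge-C\,\Delta N^2/L^3-o(1/L)&&\text{if }\Delta N=o(L^2).\label{eq:rough}
\end{align}
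The second bound follows by applying Eq.~\eqref{eq:dmu} in successive steps of size $L$.

\emph{Step 2: some columns are almost planar.} Let $I$ be the set of the $k=k_1$ filled slices. By Result 2(a) and sorting, a block of $cL$ adjacent columns belongs to the class
\begin{equation}
\phi_j\ge\rho_+\ \text{ for }j\in I,\qquad \phi_j\le\rho_-\ \text{ for }j\notin I .
\end{equation}
Use Eq.~\eqref{eq:Ebar} with $h=\mu$, and let $\psi$ minimize $\bar E_I$ in this class, with minimum $\hat g(k,\mu)$. In this class the site terms are comparable to the squared deviations from the bulk densities. Hence $\|\phi-\psi\|^2\le C(1+\bar E_I[\phi])$ in the Euclidean norm.

Trial profiles give $\hat g\le2\sigma+o(1)$. Conversely, take profiles in the class with $\bar E_I\le2\sigma+o(1)$, and pass to pointwise limits around the two ends of $I$. Each limit has energy at least $\sigma$. Both are therefore planar minimizers, and no energy is left elsewhere. The interface is unique, and the class fixes its position. Thus $\hat g=2\sigma+o(1)$, and
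\begin{equation}
\bar E_I[\phi]-\hat g\to0\quad\text{implies}\quad\|\phi-\psi\|\to0 .
\label{eq:comp}
\end{equation}
This is the only use of uniqueness.

Label the block by $|y|\le Y_0$ and put $\ell_y=\|u_y-\psi\|$. Let $X(Y)$ be the sum of $\bar E_I[u_y]-\hat g$ over $|y|<Y$, plus the energy of all transverse bonds touching these columns. Replacing these columns by $\psi$ changes the particle number by $\Delta N$ with $\Delta N^2\le2YL\sum_{|y|<Y}\ell_y^2$. Equation~\eqref{eq:rough} then gives
\begin{equation}
X(Y)\le C(\ell_Y^2+\ell_{-Y}^2)+\frac CL\sum_{|y|<Y}\ell_y^2+o(1/L).
\end{equation}
We apply this twice. Since $F\le CL$, the average of $\ell_y^2$ over the block is bounded. A suitable choice of $Y\in[Y_0/2,Y_0]$ therefore gives $X(Y_0/2)\le C$. By Eq.~\eqref{eq:comp}, the average of $\ell_y^2$ over $|y|<Y_0/2$ is then $o(1)$. A suitable $Y\in[Y_0/4,Y_0/2]$ now gives $X(Y_0/4)=o(1)$.

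It follows that some column $y_0$ has $\bar E_I=\hat g+o(1/L)$ and adjacent transverse bond energy $o(1/L)$. By Result 2(a) for axis 2, there is also a block of $L/2$ empty columns. The same argument applies to it, with $I=\emptyset$, $\psi\equiv\rv(\mu)$ and $\hat g=0$. It provides an equally good vapor column $y_1$.

\emph{Step 3: the width is confined.} Duplicate column $y_0$ and delete column $y_1$, or do the reverse. This changes $\Omega$ by $\pm(\hat g-k\Delta p)+o(1/L)$ and $N$ by $\pm k\Delta\rho+O(\sqrt L)$. Equation~\eqref{eq:sharp} yields
\begin{equation}
|\hat g(k,\mu)-k\Delta p|\le\theta\,\Delta p+o(1/L),\qquad \theta=\frac{k^2}{4V}.
\label{eq:window}
\end{equation}
In particular $k_1\Delta p=2\sigma+o(1)$, and the same holds for $k_2$. With Eq.~\eqref{eq:vir} we obtain $\theta=\sigma k/F+o(1)$.

\emph{Step 4: $\theta$ stays below $1/2$.} Each of the $k_2=k+o(L)$ filled columns has at least $cL$ sites above $\rho_+$ and at least $cL$ sites below $\rho_-$. If its energy is below $3\sigma$, it comes arbitrarily close to both bulk densities. Its energy is therefore at least $2\sigma-o(1)$.

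The transverse bonds give a further contribution. At least half of the $k$ filled rows have $\sum W\le2F/k\le C$, and hence boundedly many sites in the window. Each such row crosses the window, so it contains a bond with $B\ge c$. Therefore $F\ge(2\sigma+c)k-o(L)$, and $\theta\le1/2-c$.

\emph{Step 5: contradiction at a transition.} By Result 2(b) there are two sorted equilibrium profiles with the same $N$ and, along some axis, widths $k\ne k'$. Equation~\eqref{eq:dmu} gives $\mu'-\mu=o(L^{-2})$. For profiles of bounded $\bar E_I$, the Cauchy--Schwarz inequality gives $|\partial_\mu\bar E_I|\le C\sqrt L$. Replacing $\mu$ by $\mu'$ thus changes $\hat g$ by $o(1/L)$.

The argument for Eq.~\eqref{eq:comp} showed that $\psi$ has energy $o(1)$ in the middle thirds of $I$ and of its complement. Each of these parts contains a site whose site term and two bonds sum to $o(1/L)$. Deleting one of these two sites and duplicating the other shows that $\hat g(k\pm1,\mu)-\hat g(k,\mu)=o(1/L)$.

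Subtracting Eq.~\eqref{eq:window} for the two profiles now gives
\begin{equation}
|k-k'|\,[1-o(1)]\le\theta+\theta'\le1-2c .
\end{equation}
This is impossible for distinct integers. \hfill$\square$

\section{Summary and conclusions}
\label{sec:summary}

We have proved that the layering seen numerically in Ref.~\cite{MO} becomes an unbounded sequence of sharp transitions for large droplets. This holds for the Highlander functional as well as the mean-field functional, in 2D and 3D, at all subcritical temperatures outside a discrete set. The washing out in 3D and the absence of transitions in 2D thus cannot persist at large radii. There is no conflict with the numerical data, since our constants are not explicit and the required radius is expected to grow as the pinning weakens.

For cylinders and 2D droplets with a unique planar interface, the Tolman length does not converge. No expansion of the form $\delta=\delta_\infty+O(\ln\Rs/\Rs)$ is then valid, whatever its coefficients. Particle--hole symmetry does not imply $\delta\to0$ for these functionals.

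Two questions remain open. We have proved uniqueness of the planar interface only at low temperatures, so Result 3 is conditional at higher ones. We have also not decided whether $\delta$ converges for 3D droplets, because the cross section that enters Step 3 is then not fixed by an integer width. Our results suggest caution in reading the logarithmic term fitted in Ref.~\cite{MO} as asymptotic, but they do not exclude it in that geometry.

Finally, these are statements about the functionals. The interface of the exact lattice gas is not pinned above its roughening temperature, and the effects derived here should not be expected there.

\appendix

\section{The functionals in closed form}
\label{app:fun}

The Highlander functional \cite{MO,MOfun} contains one polymer cluster density $z$ on each bond. Let $\Phi(x)=x+(1-x)\ln(1-x)$. The functional equals $\sum_xf_0(u_x)$ plus, for each bond with end densities $s$ and $t$, the minimum over $z$ of
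\begin{equation}
z\ln(z/\zeta)-z+\Phi(z+s)+\Phi(z+t)-\Phi(z)-\Phi(s)-\Phi(t)+\eps(1-s-t).
\end{equation}
At the minimum $z(1-z)=\zeta(1-z-s)(1-z-t)$, and the $s$-derivative is $\ln[(1-s)/(1-z-s)]-\eps$.

Let $P$ be the distribution of two occupation numbers with means $s,t$ and $P_{11}=st/(1-z)$. Then $P_{11}P_{00}=e^\eps P_{10}P_{01}$, and the derivative equals $\ln(P_{10}/P_{00})-f_0'(s)$. The same relations hold for the bond term $\min_P[-\eps P_{11}+\mathcal I(P)]$ of the known Bethe functional \cite{Lafuente}, where $\mathcal I$ is the mutual information. The two terms therefore agree up to a constant. Shifting $\mu$ by its coexistence value $-D\eps$, we obtain
\begin{equation}
b(s,t)=\min_P\left[\tfrac\eps2(P_{10}+P_{01})+\mathcal I(P)\right]\le\tfrac\eps2(s+t-2st).
\label{eq:bethe}
\end{equation}
The right side is the mean-field bond term.

A second differentiation gives $-\partial_s\partial_tb=\zeta/[1+\zeta(P_{10}+P_{01})]$. Solving the quadratic condition on $P$ yields Eq.~\eqref{eq:J}. With $\nu=s(1-s)$ and $Q=\sqrt{1+4\zeta\nu}$, one also finds $d^2b(s,s)/ds^2=(1/Q-1)/\nu$. Hence $W''=(D/Q-D+1)/\nu$, while $W''=1/\nu-2D\eps$ in mean field. In both cases $W$ has exactly two inflection points below $T_\text{c}$.

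We need three bounds, valid for both functionals:
\begin{equation}
b(s,t)\ge\tfrac\eps2(s-t)+(1-\tau^2)\,t(1-s),\qquad
f_0(s)+b(s,s)\ge-2\tau\sqrt\nu,\qquad
\partial_sb\ge\tfrac\eps2-\ln(1+\zeta t).
\label{eq:bounds}
\end{equation}
For the first, use $\mathcal I\ge P_{01}\ln(P_{01}/p)-P_{01}+p$ with $p=t(1-s)$, and minimize over $P_{01}$. For the second, put $x=P_{01}=P_{10}$, bound the expression below by $\eps x+x\ln(x^2/\nu)-2x$, and minimize over $x$. For the third, note that $b$ is convex in $s$, by joint convexity of the relative entropy, and evaluate $\partial_sb$ at $s=0$.

\section{Pinning and uniqueness of the planar interface}
\label{app:planar}

\emph{General properties.} Clipping a profile to $[\rv,\rl]$ lowers its energy. So does deleting all sites except the successive record lows to the right of $0$ and the record highs to the left. We may therefore minimize over monotone profiles.

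For a monotone minimizer, the energy $T_n$ of the tail beginning at $n$ obeys $T_n\le C(\phi_n-\rv)^2\le C(T_n-T_{n+1})$. Tails thus decay exponentially. Minimizers exist, and after subtraction of a step profile they form compact sets in $\ell^2$, locally uniformly in $\eps$ and $s$. An unconstrained minimizer solves a three-term recursion, which can be solved in both directions since $J>0$. It is strictly monotone.

\emph{Low temperatures.} Let $w(s)=f_0(s)+(D-1)b(s,s)$. Equation~\eqref{eq:bounds} gives $-C\tau^2\le e_0\le0$. A sharp step, and a step with one half-filled layer, give
\begin{equation}
\sigma\le\eps/2,\qquad \sigma\le\eps/2+w(1/2)+C\tau^2 .
\label{eq:trial}
\end{equation}
Label a minimizer so that $\phi_0$ is its value nearest to $1/2$. By symmetry we may assume $\phi_0\ge1/2$. Put $x_n=\phi_n$ for $n>0$ and $x_n=1-\phi_n$ for $n\le0$, so that $x_{\pm1}\le x_0\le1/2$.

Keep only the layers $|n|\le K=\lceil4\eps\rceil+1$ and apply the first bound in Eq.~\eqref{eq:bounds}. The terms $\eps(\phi_n-\phi_{n+1})/2$ sum to $\eps(1-x_K-x_{-K})/2$. By monotonicity the deficit from $\eps/2$ is at most $\frac18\sum_{2\le|n|\le K}x_n$. Hence
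\begin{equation}
\sigma\ge\frac\eps2+\sum_{|n|\le K}w(\phi_n)+\frac{x_0}{2}(x_1+x_{-1})+\frac14\sum_{2\le|n|\le K}x_n .
\label{eq:low}
\end{equation}

For the Highlander functional with $D=3$, Eq.~\eqref{eq:bounds} gives $w\ge\nu/2-C\tau^2$. The same holds in mean field for $D=2,3$, because $f_0\ge\nu\ln\nu-2\nu$. In these cases Eqs.~\eqref{eq:trial} and \eqref{eq:low} give $x_n\le C\eps\tau^2$ for all $n$.

For the Highlander functional with $D=2$, we have $w\ge-2\tau\sqrt\nu$ and $w(1/2)=-\ln(1+\tau)$. The layers $n\ne0$ contribute at least $-C\tau^{4/3}$ to Eq.~\eqref{eq:low}. This forces $\phi_0\to1/2$ as $\tau\to0$. Using Eq.~\eqref{eq:low} again, we get $x_n\le C\eps\tau^2$ for $n\ne0$.

The stationarity condition and the third bound in Eq.~\eqref{eq:bounds} give $x_n\le\tau^{2D}\prod(1+\zeta x')$. The product runs over the $2D$ neighbors of a site, and $x'$ is their density for $n>0$ and their vacancy density for $n\le0$. Thus $x_n\le\tau^3$ for all $n$ if $D=3$, and for $|n|\ge2$ if $D=2$.

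These bounds define a convex set that contains a translate of every minimizer. On it the Hessian of $E$ is tridiagonal, with diagonal entries at least $w''(\phi_n)$ and off-diagonal entries $-J(\phi_n,\phi_{n+1})$. In mean field, $w''\ge1/\nu-4\eps\gg J$. For the Highlander functional, $J\le\tau^{-2}$, and $w''\ge\tau^{-3}/2$ wherever $x_n\le\tau^3$. For the remaining layers in $D=2$ we have $w''(\phi_0)\ge4\tau$, $w''(\phi_{\pm1})\ge c\,\eps^{-3/2}\tau^{-2}$ and $J(\phi_0,\phi_{\pm1})\le C$.

In every case, each $J^2$ is much smaller than the product of the two adjacent diagonal entries. So $E$ is strictly convex on this set, and the interface is unique.

\emph{Other temperatures.} Let $U$ be the set of subcritical values of $\eps$ at which the interface is not pinned. It is closed, by continuity of $\sigma(s)$. At $\eps_0\in U$, every constrained minimizer is an unconstrained one. It is determined by $s=\phi_0$: two minimizers with the same $\phi_0$ can be joined there to form a third, and the recursion makes all three equal.

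The Hessian of such a minimizer is nonnegative and has strictly positive essential spectrum. Restricted to variations that vanish at $n=0$, it is invertible. Otherwise there would be a null vector of the full Hessian that vanishes on a half-line, and hence everywhere. The analytic implicit function theorem and compactness now show that the constrained minimizer $\phi^s$ and $\sigma(s)$ are analytic in $(\eps,s)$ near $\{\eps_0\}\times S$, for any compact interval $S\subset(\rv,\rl)$.

Suppose that $U$ accumulates at $\eps_0$. Then $\partial_s\sigma(s)=0$ on $S$ for all $\eps$ near $\eps_0$. By compactness we can choose $S$ so that, for all these $\eps$, it contains two consecutive values $\phi_1<\phi_0$ of a minimizer. The profiles $\phi^s$ with $s\in[\phi_1,\phi_0]$ are then minimizers that connect $\phi$ continuously to its translate. Together they take every value in $(\rv,\rl)$, so $\eps\in U$.

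The accumulation points of $U$ thus form an open and closed subset of the subcritical range. This subset contains no low temperatures, so it is empty. This proves Result 1.

\section{Size of the slices and of the chemical potential}
\label{app:mu}

A nearly cubic droplet shows that $F_L(N)\le CR^{d-1}$. Let $v$ be any profile with $N$ particles and $F[v]\le CR^{d-1}$. Define $S=\{v>\rho_+\}$, and let $\chi$ equal $\rl$ on $S$ and $\rv$ elsewhere.

Since $(v_x-\chi_x)^2\le CW(v_x)$, we have $\sum_x|v_x-\chi_x|\le C(L^dR^{d-1})^{1/2}$. By Eq.~\eqref{eq:range}, this gives $R^d/2\le|S|\le2R^d$. The same pointwise bound shows that $S$ has at most $CF[v]$ boundary bonds.

Every column that meets $S$ either contains a boundary bond or lies inside $S$. Hence $a_j\le CR^{d-1}\le L^{d-1}/2$. The isoperimetric inequality in the slices gives $\sum_ja_j^\alpha\le CF[v]\le CR^{d-1}$, and in particular $F[v]\ge cR^{d-1}$. Slices with $a_j\le\kappa R^{d-1}$ therefore contain at most $C\kappa^{1/(d-1)}R^d$ sites of $S$. For all small $\kappa$, the number of filled slices thus lies between $c_0R$ and $2R/\kappa$.

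Now let $u$ be an equilibrium profile. Define the energy of a slice to include the bonds to its two neighbors. Some slice $j$ has $a_j\ge cR^{d-1}$ and energy at most $CR^{d-2}$. By averaging over all slices, another slice $j'$ has $a_{j'}\le CR^d/L$ and energy at most $CR^{d-1}/L$. Their particle numbers differ by $\Delta\rho\,(a_j-a_{j'})+O(\sqrt{L^{d-1}R^{d-2}})$, which lies between $cR^{d-1}$ and $CR^{d-1}$.

Duplicate one of these two slices and delete the other. This costs at most $CR^{d-2}$ and changes $N$ by an amount $\Delta N$ of order $R^{d-1}$, of either sign. The mean of $\partial F/\partial u_x$ over the box becomes $\mu+O(1/L)$, since only a bounded number of slices is affected. Restoring $N$ by a uniform shift of the density, we get
\begin{equation}
0\le CR^{d-2}-\mu\Delta N+C|\Delta N|/L+C\Delta N^2/L^d .
\end{equation}
Hence $|\mu|\le C/R$.

A uniform shift of $u$ itself gives $F_L(N+\Delta N)\le F_L(N)+\mu\Delta N+C\Delta N^2/L^d$ for small $\Delta N$. So $F_L$ is Lipschitz with constant $C/R$, and its derivative is $\mu$ wherever it exists. After doubling $A$, this proves Eq.~\eqref{eq:cut} as long as removing $M$ particles reduces $R$ by at most half. For larger $M$, use $F[v']\ge0$ and $F_L(N)\le CR^{d-1}\le CM/R$.

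\section{Estimates for a single column}
\label{app:ring}

We prove Eq.~\eqref{eq:ring} for large $R$. Choose $C_1$ so large that $c_0R\,\Delta p(h)>4\sigma$. Two truncated planar minimizers, placed just inside the ends of $I$, give $g(k)\le2\sigma+o(1)$.

A minimizer of $\bar E_I$ has a site in $I$ whose site term and two bonds sum to at most $C/k$. It has such a site outside $I$ with sum at most $C/L$. Deleting the first and duplicating the second gives $g(k-1)\le g(k)+C/R$.

For the last inequality, suppose that $m[\phi]\ge1$ and $\bar E_I[\phi]\le3\sigma$. Fix a small $\eta>0$. Each site of $I$ with $\phi_j<\rl-\eta$ costs at least $\Delta p(h)$, so some site has $\phi_j\ge\rl-\eta$. At most $C(\eta)$ sites have values between $\rv+\eta$ and $\rl-\eta$, so some site has $\phi_j\le\rv+\eta$.

These two sites divide the periodic column into two arcs. One arc contains a site in the window. Starting from that site, keep only the record highs toward the liquid end and the record lows toward the vapor end. Stop on coming within $\eta$ of the bulk density, and continue with the bulk density itself. At most $C(\eta)$ sites are kept, and their site terms differ from $W$ by $O(h)$.

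This arc therefore costs at least $\sigma+c-O(\eta^2)-C(\eta)h$. The other arc costs at least $\sigma-O(\eta^2)-C(\eta)h$. Hence $\bar E_I[\phi]\ge g(k)+c$, and this holds trivially if $\bar E_I[\phi]>3\sigma$. We also have $\bar E_I[\phi]\ge c\,m[\phi]$, from the site terms in the window. A weighted average of the two bounds gives $\bar E_I[\phi]\ge g(k)+c\,m[\phi]$.

\begin{thebibliography}{99}
\bibitem{Schrader} M.~Schrader, P.~Virnau, and K.~Binder, Phys. Rev. E \textbf{79}, 061104 (2009).
\bibitem{Troester12} A.~Tr\"oster, M.~Oettel, B.~Block, P.~Virnau, and K.~Binder, J. Chem. Phys. \textbf{136}, 064709 (2012).
\bibitem{Troester18} A.~Tr\"oster, F.~Schmitz, P.~Virnau, and K.~Binder, J. Phys. Chem. B \textbf{122}, 3407 (2018).
\bibitem{Tolman} R.~C. Tolman, J. Chem. Phys. \textbf{17}, 333 (1949).
\bibitem{Fisher} M.~P.~A. Fisher and M.~Wortis, Phys. Rev. B \textbf{29}, 6252 (1984).
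\bibitem{MO} M.~Maeritz and M.~Oettel, \emph{Droplet condensation in the lattice gas with density functional theory}, arXiv:2106.08604.
\bibitem{MOfun} M.~Maeritz and M.~Oettel, \emph{A density functional for the lattice gas from fundamental measure theory}, arXiv:2104.12723.
\bibitem{Cuesta} J.~A. Cuesta, L.~Lafuente, and M.~Schmidt, Phys. Rev. E \textbf{72}, 031405 (2005).
\bibitem{Cahn} J.~W. Cahn, Acta Metall. \textbf{8}, 554 (1960).
\bibitem{Pandit} R.~Pandit and M.~Wortis, Phys. Rev. B \textbf{25}, 3226 (1982).
\bibitem{Aubry} S.~Aubry and P.~Y. Le Daeron, Physica D \textbf{8}, 381 (1983).
\bibitem{Senn} W.~Senn, Calc. Var. Partial Differ. Equ. \textbf{3}, 343 (1995).
\bibitem{CGN} A.~Chambolle, M.~Goldman, and M.~Novaga, arXiv:1205.1289 and arXiv:1211.1765.
\bibitem{Taylor} C.~R.~N. Taylor and J.~H.~P. Dawes, arXiv:0910.0294.
\bibitem{BSS} T.~Bodineau, R.~H. Schonmann, and S.~Shlosman, arXiv:math-ph/0401010.
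\bibitem{Ioffe} D.~Ioffe and S.~Shlosman, arXiv:1704.06760.
\bibitem{Biskup} M.~Biskup, L.~Chayes, and R.~Koteck\'y, Europhys. Lett. \textbf{60}, 21 (2002).
\bibitem{BL} B.~Bollob\'as and I.~Leader, Combinatorica \textbf{11}, 299 (1991).
\bibitem{Lafuente} L.~Lafuente and J.~A. Cuesta, arXiv:cond-mat/0504413.
\end{thebibliography}

\end{document}
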